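\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{summary}{Summary of the argument}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\ddd}{\mathtt{d}}
\newcommand{\uuu}{\mathtt{u}}
\newcommand{\vvv}{\mathtt{v}}
\newcommand{\www}{\mathtt{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fii}{\varphi}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dima}{dim_A}
\DeclareMathOperator{\diml}{dim_L}
\DeclareMathOperator{\dimaff}{dim_{aff}}
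\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\proj}{proj}

\begin{document}

\title[Ahlfors regularity of dominated self-affine sets]{Ahlfors regularity of dominated planar self-affine sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'ar\'any, K\"aenm\"aki, and Yu characterized the Ahlfors regularity of dominated planar self-affine sets of dimension at most one by projective separation, by positivity of the Hausdorff measure, and by several further conditions. We give a short proof of their theorem. If projective separation fails, an induction produces long chains of almost equally spaced translates in a projection. These chains show both that the Hausdorff measure vanishes and that the Assouad dimension is at least one. They also give the slice formula for the Assouad dimension of sets of dimension at least one.
\end{abstract}

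\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
Finitely many invertible affine contractions $\fii_i$ of $\R^2$ determine a non-empty compact set $X=\bigcup_i\fii_i(X)$, called self-affine. For similarities, the fine structure of $X$ is governed by separation. By Hutchinson \cite{Hut}, Bandt and Graf \cite{BG}, and Schief \cite{Sch}, the open set condition is equivalent to positivity of the Hausdorff measure in the similarity dimension. On the line, Fraser, Henderson, Olson, and Robinson \cite{FHOR} proved that failure of weak separation forces Assouad dimension one. For a large class of strongly separated self-affine sets, B\'ar\'any, Hochman, and Rapaport \cite{BHR} determined the Hausdorff dimension. This leads to the following question.

\begin{question}
When does a self-affine set have positive Hausdorff measure in its dimension, and when is it Ahlfors regular?
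\end{question}

B\'ar\'any, K\"aenm\"aki, and Yu \cite[Theorem 3.5]{BKY} answered it for dominated systems of dimension at most one. Their proof has two long parts. The first \cite[\S 6]{BKY} uses quantitative perturbations of the direction of projection, and a simultaneous construction of many long words, to find a segment in a weak tangent. The second \cite[\S 7]{BKY} identifies the Hausdorff content of the projections with the eigenfunction of a transfer operator, proves that content equals measure there, and compares with $\HH^s(X)$. B\'ar\'any \cite{Bar} has since carried the second method to dimensions above one. We know of no other proof of the characterization.

\subsection{Main contributions}
We prove the full characterization, Theorem \ref{thm:main} below, with one construction in place of both parts.

\begin{summary}
Suppose that projective separation fails.
\begin{enumerate}
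\item Any projection of $X$ in a Furstenberg direction, together with a translate of it by a distance of prescribed order, can be found approximately inside another such projection.
\item By induction, some projection contains $n+1$ almost coinciding cylinders in almost arithmetic progression.
\item The spacing of these cylinders gives $\dima(X)\ge1$. Their overlap saves a factor $n$ in the natural covers, so the Hausdorff measure is zero.
\end{enumerate}
If projective separation holds, a volume count gives Ahlfors regularity.
\end{summary}

The proof needs no Perron--Frobenius theorem, no weak tangents, and no projection theorem. As in \cite{BKY}, the dimension formula of \cite{BHR} is taken as known. We use it once, to identify $\dimh(X)$ with the zero of the pressure. No result of \cite{BKY} is used. As a further application, we deduce the slice formula \cite[Theorem 3.3]{BKY}. The results of \cite{BKY} on the lower dimension of large sets and on Baire typical parameters are separate matters and are not treated here.

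Several ideas are borrowed. Multiplying near coincidences by iteration goes back to \cite{BG}. Magnifying a near coincidence into a translation, and adding up such translations, is the method of \cite{FHOR}; see also \cite{AKT}. Appending a word to steer the direction, and changing direction to destroy an exact coincidence, come from \cite{BKY}. The regular case is the classical argument, as in \cite[Theorems 6.2 and 6.3]{BKY}. The savings come from three observations. An arbitrary small change of direction suffices, with no estimate. Being a chain is an open condition, so a chain can be lengthened one step at a time. Finally, the same chain settles the Hausdorff measure.

Section \ref{sec:prelim} contains the preliminaries. In Section \ref{sec:main} we state the results and reduce the characterization to two statements, which are proved in Sections \ref{sec:assouad} and \ref{sec:measure}. Section \ref{sec:slices}, on slices, is not needed for the characterization.

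\section{Preliminaries}\label{sec:prelim}

\subsection{Ahlfors regularity and dimensions}
A compact set $E$ is \emph{Ahlfors $s$-regular} if it is the support of a measure $\nu$ for which $\nu(B(x,r))$ is uniformly comparable to $r^s$ for $x\in E$ and $0<r<\diam(E)$. Then $0<\HH^s(E)<\infty$, and the lower, Hausdorff, and Assouad dimensions $\diml(E)$, $\dimh(E)$, $\dima(E)$ all equal $s$; see \cite{Fra}.

Recall that $\dima(E)$ is the infimum of those $a$ for which every $r$-separated subset of $E$ of diameter at most $Kr$, $K\ge1$, has $O(K^a)$ points. In particular, $\dima(E)\ge1$ if there is $C$ such that for every $n$ we can find $z_0,\dots,z_n\in E$ and $\rho>0$ with
\begin{equation}\label{eq:prog}
C^{-1}\rho|j-k|\le|z_j-z_k|\le C\rho|j-k|\qquad\text{for all }j,k.
\end{equation}

\subsection{Self-affine sets}
Let $\fii_i(x)=A_ix+v_i$, $i\in\{1,\dots,N\}$, where the $A_i$ are invertible and $\|A_i\|<1$. For a finite word $\iii=i_1\cdots i_n$, put $\fii_\iii=\fii_{i_1}\circ\dots\circ\fii_{i_n}$ and $A_\iii=A_{i_1}\cdots A_{i_n}$, and let $\iii^-$ be $\iii$ without its last letter. Let $\Sigma$ be the space of infinite words, $[\iii]\subset\Sigma$ the cylinder of $\iii$, and $\pi\colon\Sigma\to X$ the coding map. Two words are \emph{incomparable} if neither is a prefix of the other.

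Let $\alpha_1(A)=\|A\|\ge\alpha_2(A)$ be the singular values of $A$. The system is \emph{dominated} if $\alpha_2(A_\iii)\le C\tau^{|\iii|}\alpha_1(A_\iii)$ for all $\iii$, with some $C>0$ and $\tau<1$. The set $X_F\subset\RP$ of \emph{Furstenberg directions} consists of the images of the rank one matrices that are limits of scalar multiples of the matrices $A_\iii^{-1}$. The \emph{strong separation condition} says that the sets $\fii_i(X)$ are pairwise disjoint.

\medskip
\emph{Throughout the paper the system is dominated and strongly separated, and $X_F$ is not a singleton.} Constants implicit in $\lesssim$ and $\approx$ depend only on the system.

\subsection{Domination}
By Bochi and Gourmelon \cite[Theorem B]{BoG}, there is a finite union $\CC\subsetneq\RP$ of closed intervals such that every $A_i\CC$ lies in the interior $\CC^o$. The maps $A_i^{-1}$ preserve $\RP\setminus\CC^o$. From this and the definition, $X_F$ is compact and
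\begin{equation}\label{eq:XF}
X_F\cap\CC^o=\emptyset,\qquad X_F=\bigcup_iA_i^{-1}X_F.
\end{equation}
By domination, each $A_i$ has real eigenvalues of different moduli. We call the two eigenlines dominant and weak. The weak one belongs to $X_F$.

It is convenient to treat all rescaled projections at once. Let $\FF$ be the set of non-constant affine functions $g\colon\R^2\to\R$ whose \emph{direction} $(\nabla g)^\perp$ lies in $X_F$, and write
\[
g_\iii=g\circ\fii_\iii.
\]
If $g\in\FF$ has direction $V$, then $\nabla g_\iii=A_\iii^\top\nabla g$ and $g_\iii\in\FF$ has direction $A_\iii^{-1}V$. We identify the orthogonal projection $\proj_{V^\perp}$ with a linear function of direction $V$ and unit gradient. The norm $\|g\|$ of an affine function is its supremum norm on the unit ball, so $|\nabla g|\le\|g\|$.

The first lemma is standard; compare \cite[Lemma 2.2]{BM}.

\begin{lemma}\label{lem:mult}
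For all $g\in\FF$ and all words, $|\nabla g_\iii|\approx\|A_\iii\||\nabla g|$ and $\|A_{\iii\jjj}\|\approx\|A_\iii\|\|A_\jjj\|$.
\end{lemma}

\begin{proof}
The second claim follows from the first. If the first fails, there are words $\iii_n$ and unit vectors $e_n$ with $e_n^\perp\in X_F$ and $|A_{\iii_n}^\top e_n|/\|A_{\iii_n}\|\to0$. Along a subsequence, $A_{\iii_n}/\|A_{\iii_n}\|\to B$ and $e_n\to e$, where $B\neq0$ and $B^\top e=0$. So the image of $B$ is $e^\perp\in X_F$. It is also the limit of $A_{\iii_n}W$ for any $W\in\CC$ other than $\ker B$, and hence lies in $\bigcup_iA_i\CC\subset\CC^o$. This contradicts \eqref{eq:XF}.
\end{proof}

The next lemma gives a word that makes both $X$ and all of its projections resemble a given projection $g(X)$.

\begin{lemma}\label{lem:steer}
For every $g\in\FF$ and $0<\theta\le1$ there is a word $\ddd$ with the following properties.
\begin{enumerate}
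\item For all $x,y\in\R^2$,
\[
|\fii_\ddd(x)-\fii_\ddd(y)|\approx\|A_\ddd\|\Bigl(\frac{|g(x)-g(y)|}{|\nabla g|}+\theta|x-y|\Bigr).
\]
\item For every $f\in\FF$, the directions of $f_\ddd$ and $g$ make an angle $\lesssim\theta$. Consequently, there is an affine map $S\colon\R\to\R$ of slope $\pm|\nabla g|/|\nabla f_\ddd|$ such that $|S\circ f_\ddd-g|\lesssim\theta|\nabla g|$ on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $|\nabla g|=1$. Let $V$ be the direction of $g$. By \eqref{eq:XF}, there are letters $i_1,i_2,\dots$ with $A_{i_n}\cdots A_{i_1}V\in X_F$ for all $n$. The ratio $\alpha_2/\alpha_1$ of these products starts at $1$, changes by a bounded factor at each step, and tends to $0$. Choose $\ddd=i_n\cdots i_1$ for which it is $\approx\theta$. Then $g=h_\ddd$ for some $h\in\FF$, and $|\nabla h|\approx\|A_\ddd\|^{-1}$ by Lemma \ref{lem:mult}.

The sine of the angle in (2) is
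\[
\frac{|\det A_\ddd|\,|\nabla f\wedge\nabla h|}{|\nabla f_\ddd|}\lesssim\frac{|\det A_\ddd|}{\|A_\ddd\|^2}\approx\theta.
\]
For (1), put $z=x-y$. The lower bound holds because $|g(x)-g(y)|\le|\nabla h||A_\ddd z|$ and $\alpha_2(A_\ddd)|z|\le|A_\ddd z|$. For the upper bound, let $J$ be the rotation by a right angle and $v=J\nabla g$. The identity $AJA^\top=(\det A)J$ gives $|A_\ddd v|=|\det A_\ddd||\nabla h|\approx\theta\|A_\ddd\|$. Now expand $z$ in the orthonormal basis $\nabla g,v$.
\end{proof}

\begin{lemma}\label{lem:perfect}
The set $X_F$ has no isolated points and contains no common eigenline of the $A_i$. Moreover, $\diam(g_\iii(X))\approx\|A_\iii\||\nabla g|$ for all $g\in\FF$ and all $\iii$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:steer}(2), every neighbourhood of every $V\in X_F$ contains a set $A_\ddd^{-1}X_F\subset X_F$. This set has more than one point, so $V$ is not isolated. A common eigenline in $X_F$ would lie in all these neighbourhoods, which is impossible. In particular $N\ge2$, so $X$ has more than one point. If some $g\in\FF$ were constant on $X$, then its direction would be a common eigenline. By compactness, $\diam(g(X))\approx|\nabla g|$. Apply this to $g_\iii$.
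\end{proof}

\subsection{The natural measure and the dimension formula}
Let $s_0>0$ be the exponent for which $Z_n=\sum_{|\iii|=n}\|A_\iii\|^{s_0}$ satisfies $\frac1n\log Z_n\to0$. Lemma \ref{lem:mult} gives $Z_{n+m}\approx Z_nZ_m$, so $Z_n\approx1$ by Fekete's lemma. Take probability measures on $\Sigma$ giving mass $\|A_\iii\|^{s_0}/Z_n$ to each cylinder of length $n$, and let $\mu$ be a weak$^*$ accumulation point. Again by Lemma \ref{lem:mult},
\begin{equation}\label{eq:mu}
\mu([\iii])\approx\|A_\iii\|^{s_0}\qquad\text{for all }\iii.
\end{equation}

The affinity dimension $\dimaff(X)$ is defined like $s_0$, with Falconer's singular value function in place of $\|A\|^s$. The two functions agree for $s\le1$, so $\dimaff(X)=s_0$ whenever $\dimaff(X)\le1$.

\begin{theorem}[{\cite[Theorem 1.1 and Proposition 6.6]{BHR}}]\label{thm:BHR}
A strongly separated planar self-affine set has $\dimh(X)=\min\{2,\dimaff(X)\}$ in each of the following cases.
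\begin{enumerate}[label=\textup{(\alph*)}]
\item The matrices $A_i/\sqrt{|\det A_i|}$ generate a non-compact group that preserves no finite set of lines.
\item In some basis $A_i=\bigl(\begin{smallmatrix}a_i&b_i\\0&d_i\end{smallmatrix}\bigr)$ with $|d_i|<|a_i|$ for all $i$, and the $A_i$ are not simultaneously diagonalizable.
\end{enumerate}
\end{theorem}

One of these cases always applies to us. Indeed, the only periodic lines of $A_i$ are its eigenlines, so a finite invariant set consists of common eigenlines. If there are none, we are in case (a). By Lemma \ref{lem:perfect}, a common eigenline is the dominant eigenline of every $A_i$. It is therefore unique, and we are in case (b). Hence
\begin{equation}\label{eq:dim}
\dimh(X)\le1\quad\Longrightarrow\quad\dimh(X)=s_0.
\end{equation}

\section{Main results}\label{sec:main}

Following \cite{BKY}, we say that $X$ satisfies \emph{projective separation} if there is $\eta>0$ such that
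\[
\|g_\iii-g_\jjj\|\ge\eta\diam(g_\iii(X))
\]
whenever $g=\proj_{V^\perp}$, $V\in X_F$, and $\iii\ne\jjj$. By scaling, one may equally well allow all $g\in\FF$. For $g=\proj_{V^\perp}$, $x\in X$, and $r>0$, let $\Sigma(V,x,r)$ be the set of non-empty words $\iii$ with
\[
\diam(g_\iii(X))<r\le\diam(g_{\iii^-}(X))\quad\text{and}\quad g_\iii(X)\cap B(g(x),r)\ne\emptyset.
\]
The following is \cite[Theorem 3.5]{BKY}.

\begin{theorem}\label{thm:main}
Let $X$ be a dominated, strongly separated planar self-affine set for which $X_F$ is not a singleton, and suppose that $s=\dimh(X)\le1$. The following are equivalent:
\begin{enumerate}
\item $X$ satisfies projective separation,
\item $\#\Sigma(V,x,r)$ is bounded over $V\in X_F$, $x\in X$, and $r>0$,
\item $X$ is Ahlfors regular,
\item $\HH^s(X)>0$,
\item $\inf_{V\in X_F}\HH^s_\infty(\proj_{V^\perp}(X))>0$,
\item $\proj_{V^\perp}(X)$ is Ahlfors regular for every $V\in X_F$.
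\end{enumerate}
If $s<1$, they are also equivalent to
\begin{enumerate}[resume]
\item $\diml(X)=\dimh(X)=\dima(X)$.
\end{enumerate}
\end{theorem}

The infimum in (5) is attained; see Remark \ref{rem:min}. The theorem follows from the next two statements, which assume nothing about $\dimh(X)$ and do not depend on Theorem \ref{thm:BHR}. The first contains \cite[Theorem 3.6]{BKY}.

\begin{theorem}\label{thm:fail}
If $X$ does not satisfy projective separation, then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\dima(X)\ge1$, and $\dima(\proj_{V^\perp}(X))=1$ for every $V\in\RP$ that is not a common eigenline of the $A_i$, in particular for every $V\in X_F$,
\item $\HH^{s_0}(X)=0$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:hold}
Projective separation implies that $\#\Sigma(V,x,r)$ is bounded. If it is bounded, then $X$ and the sets $\proj_{V^\perp}(X)$, $V\in X_F$, are Ahlfors $s_0$-regular, and $\HH^{s_0}_\infty(\proj_{V^\perp}(X))\gtrsim1$.
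\end{proposition}

The last result is \cite[Theorem 3.3]{BKY}. It is proved in Section \ref{sec:slices}.

\begin{theorem}\label{thm:slices}
If $\dimh(X)\ge1$, then
\[
\dima(X)=1+\max_{x\in X,\;V\in X_F}\dimh(X\cap(V+x))<2.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:dim}, $s=s_0$. Proposition \ref{prop:hold} shows that (1) implies (2), and that (2) implies (3), (5), (6), and (7). Each of (3) and (5) implies (4).

Suppose that (1) fails, and apply Theorem \ref{thm:fail}. Part (ii) says that (4) fails. It also shows that every projection of $X$ has zero length, since $s\le1$. For $V\in X_F$ the projection has Assouad dimension one by part (i), so it is not Ahlfors regular, and (6) fails. If $s<1$, then (7) fails because $\dima(X)\ge1$.
\end{proof}

\section{Assouad dimension in the absence of projective separation}\label{sec:assouad}

In this section, we construct the chains and prove Theorem \ref{thm:fail}(i). Lemma \ref{lem:double} carries the main step. If two projected maps almost coincide, then their difference is almost constant on a small cylinder. Choosing the size of that cylinder turns the difference into a translation of the desired length.

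\begin{lemma}\label{lem:double}
If $X$ does not satisfy projective separation, then there is $0<\kappa<1$ with the following property. For every $g\in\FF$ and $\eps>0$ there are $h\in\FF$, incomparable words $\uuu,\vvv$, and $b\in\R$ with $\kappa\le|b|\le1$ such that
\[
|h_\uuu-g|<\eps\quad\text{and}\quad|h_\vvv-g-b|<\eps\qquad\text{on }X.
\]
\end{lemma}

\begin{proof}
Fix a word $\ddd$ from Lemma \ref{lem:steer} for $g$, with $\theta$ so small that the error in part (2) is less than $\eps/2$. Let $\eta>0$ be small in terms of $g$, $\eps$, and $\ddd$. Since projective separation fails, there are $f\in\FF$ and $\iii\ne\jjj$ with
\[
|\nabla f_\iii|=1,\qquad\|\Delta\|<\eta,\qquad\text{where }\Delta=f_\jjj-f_\iii.
\]
Each added letter shrinks the gradient by a factor of at most $\max_i\|A_i\|<1$, while $||\nabla f_\jjj|-1|<\eta$. So $\iii$ and $\jjj$ are incomparable if $\eta$ is small. For fixed $x\in X$ we then have $\fii_\iii(x)\ne\fii_\jjj(x)$ by strong separation, so $\Delta(x)=0$ for at most one direction of $f$. As $X_F$ has no isolated points, we may perturb and renormalize $f$ so that $\Delta$ does not vanish identically on $X$.

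Choose $\omega\in\Sigma$ with $|\Delta(\pi(\omega))|=m:=\max_X|\Delta|$. Thus $0<m\lesssim\eta$. The restrictions of affine functions to $X$ form a finite-dimensional space, on which the supremum norm controls the Lipschitz constant. Therefore
\begin{equation}\label{eq:lip}
|\Delta(x)-\Delta(y)|\lesssim m|x-y|\qquad\text{for }x,y\in X.
\end{equation}
By Lemma \ref{lem:mult},
\begin{equation}\label{eq:ak}
a_k:=\frac{|\nabla f_{\iii\,\omega|_k\,\ddd}|}{|\nabla g|}\approx\frac{\|A_{\omega|_k}\|\|A_\ddd\|}{|\nabla g|}.
\end{equation}
Hence $a_k\to0$, and $a_{k+1}\ge\kappa a_k$ for some $0<\kappa<1$ depending only on the system. Also $a_0\ge m$ if $\eta$ is small. So there is $k$ with $a_{k+1}<m\le a_k$, and then $\kappa\le m/a_k\le1$.

Put $\www=\omega|_k$, $\uuu=\iii\www\ddd$, and $\vvv=\jjj\www\ddd$. Lemma \ref{lem:steer}(2), applied to $f_{\iii\www}$, gives an affine map $S$ of slope $\lambda=\pm1/a_k$ such that $h=S\circ f$ satisfies $|h_\uuu-g|<\eps/2$ on $X$. Let $b=\lambda\Delta(\pi(\omega))$, so that $\kappa\le|b|\le1$. For $x\in X$, both $\fii_{\www\ddd}(x)$ and $\pi(\omega)$ lie in $\fii_\www(X)$. By \eqref{eq:lip} and \eqref{eq:ak},
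\[
|h_\vvv(x)-h_\uuu(x)-b|=\frac{|\Delta(\fii_{\www\ddd}(x))-\Delta(\pi(\omega))|}{a_k}\lesssim\frac{m\|A_\www\|}{a_k}\lesssim\frac{\eta|\nabla g|}{\|A_\ddd\|}.
\]
The left-hand side is thus less than $\eps/2$ if $\eta$ is small.
\end{proof}

\begin{proposition}\label{prop:chain}
If $X$ does not satisfy projective separation, then for all $n\ge0$ and $L>0$ there are $g\in\FF$ and pairwise incomparable words $\uuu_0,\dots,\uuu_n$ such that
\begin{equation}\label{eq:chain}
\begin{aligned}
&\diam(g_{\uuu_j}(X))>L&&\text{for }0\le j\le n,\\
&\kappa/2<g_{\uuu_j}-g_{\uuu_{j-1}}<2\ \text{ on }X&&\text{for }1\le j\le n.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
For $n=0$, take the empty word and any $g\in\FF$ with large gradient. Suppose that $g,\uuu_0,\dots,\uuu_n$ satisfy \eqref{eq:chain}. Choose $0<\eps<\kappa/4$ so small that these strict inequalities survive when each $g_{\uuu_j}$ is changed by at most $\eps$ on $X$. Let $h,\uuu,\vvv,b$ be given by Lemma \ref{lem:double}. Since $\fii_{\uuu_j}(X)\subset X$, the functions $h_{\uuu\uuu_j}$ and $h_{\vvv\uuu_j}-b$ are within $\eps$ of $g_{\uuu_j}$ on $X$. So $h$ satisfies \eqref{eq:chain} with the $n+2$ pairwise incomparable words
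\[
\uuu\uuu_0,\dots,\uuu\uuu_n,\vvv\uuu_n\quad\text{if }b>0,\qquad
\vvv\uuu_0,\uuu\uuu_0,\dots,\uuu\uuu_n\quad\text{if }b<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}\textup{(i)}]
Take a chain as in \eqref{eq:chain}, fix $x\in X$, and put $y_j=\fii_{\uuu_j}(x)$. The numbers $g(y_j)$ increase with gaps in $(\kappa/2,2)$. Apply Lemma \ref{lem:steer} to $g$ with $\theta$ small, and put $z_j=\fii_\ddd(y_j)\in X$. By part (1), these points satisfy \eqref{eq:prog} with $\rho=\|A_\ddd\|/|\nabla g|$ and $C$ independent of $n$. Hence $\dima(X)\ge1$.

If $V$ is not a common eigenline, choose $i$ such that $V$ is not the dominant eigenline of $A_i$. Then $A_i^{-k}V$ tends to the weak eigenline, which is the direction of some $f\in\FF$. By part (2), we may rescale $f$ so that the numbers $f(z_j)$ increase with gaps in $(\kappa/4,3)$. Affine rescalings of $\proj_{V^\perp}\circ\fii_i^k$ converge to $f$ on $X$. So for large $k$ the points $\proj_{V^\perp}(\fii_i^k(z_j))$ satisfy \eqref{eq:prog}, with $C$ independent of $n$.
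\end{proof}

\section{Hausdorff measure and Ahlfors regularity}\label{sec:measure}

In this section, we prove Theorem \ref{thm:fail}(ii) and Proposition \ref{prop:hold}, and thereby complete the proof of Theorem \ref{thm:main}. We write $s=s_0$. The first proof places a copy of the chain inside every cylinder and covers each copy by a single set.

\begin{proof}[Proof of Theorem \ref{thm:fail}\textup{(ii)}]
Fix $n\ge1$ and take a chain as in \eqref{eq:chain} with $L=n$. Let $K=\bigcup_j\fii_{\uuu_j}(X)$. Any two of the functions $g_{\uuu_j}$ differ by less than $2n$ on $X$. Hence, for every $j$,
\[
\diam(g(K))\le\diam(g_{\uuu_j}(X))+4n\le5\diam(g_{\uuu_j}(X))\lesssim\|A_{\uuu_j}\||\nabla g|.
\]
Lemma \ref{lem:steer}(1), with $\theta=\min_j\|A_{\uuu_j}\|$, gives a word $\ddd$ such that $\diam(\fii_\ddd(K))\lesssim\|A_\ddd\|\|A_{\uuu_j}\|$ for every $j$. For any word $\www$, let $E_\www$ be the disjoint union $\bigcup_j[\www\ddd\uuu_j]$. Then $\pi(E_\www)=\fii_{\www\ddd}(K)$. By Lemma \ref{lem:mult} and \eqref{eq:mu},
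\begin{equation}\label{eq:save}
\diam(\pi(E_\www))^s\lesssim\min_j\mu([\www\ddd\uuu_j])\le\frac{\mu(E_\www)}{n},
\qquad\mu(E_\www)\ge p\,\mu([\www]),
\end{equation}
where $0<p<1$ depends on the chain and on $\ddd$, but not on $\www$.

The set $[\www]\setminus E_\www$ is a finite disjoint union of cylinders. Start from the empty word, remove $E_\www$, and repeat inside each remaining cylinder. After $k$ rounds, $\Sigma$ is partitioned into sets $E_\www$ and cylinders, and the cylinders have total measure at most $(1-p)^k$. Since $\diam(\pi([\www]))^s\lesssim\mu([\www])$, the estimate \eqref{eq:save} gives
\[
\HH^s_\infty(X)\lesssim\frac1n+(1-p)^k.
\]
Let $k\to\infty$ and then $n\to\infty$. Thus $\HH^s_\infty(X)=0$, and so $\HH^s(X)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hold}]
Let $V\in X_F$, $g=\proj_{V^\perp}$, and $x\in X$. By Lemma \ref{lem:perfect}, $\|A_\iii\|\approx r$ for all $\iii\in\Sigma(V,x,r)$. The functions $(g_\iii-g(x))/r$ are bounded by $2$ on $X$ and have gradient $\lesssim1$. So they lie in a fixed ball of the three-dimensional space of affine functions. Under projective separation their mutual distances are $\gtrsim1$, and hence their number is bounded.

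Now suppose that $\#\Sigma(V,x,r)$ is bounded, and let $\nu=\pi_*\mu$. If $r\le\diam(g(X))$, then the cylinders of $\Sigma(V,x,r)$ cover $(g\circ\pi)^{-1}(B(g(x),r))$. By \eqref{eq:mu},
\[
\nu(B(x,r))\le g_*\nu(B(g(x),r))\lesssim r^s.
\]
For larger $r$ this is trivial, as $\diam(g(X))\approx1$. If $r<\diam(X)$, then the shortest prefix $\iii$ of the code of $x$ with $\|A_\iii\|\diam(X)\le r$ has $\fii_\iii(X)\subset B(x,r)$ and $\|A_\iii\|\approx r$. Thus $\nu(B(x,r))\gtrsim r^s$. So both $\nu$ and $g_*\nu$ are $s$-regular, and the mass distribution principle gives $\HH^s_\infty(g(X))\gtrsim1$.
\end{proof}

\begin{remark}\label{rem:min}
In \cite{BKY}, condition (5) is written with a minimum. Attainment plays no role above, but it can be checked directly. Let $s\le1$ and $H(g)=\HH^s_\infty(g(X))$. By compactness, $H$ is upper semicontinuous, and clearly $H(g)\le\sum_iH(g_i)$. The functions $P_n(g)=\sum_{|\iii|=n}|\nabla g_\iii|^s\approx|\nabla g|^s$ are equicontinuous. So a subsequential limit $P$ of their Ces\`aro means is continuous and positive, and $P(g)=\sum_iP(g_i)$. The ratio $H/P$ depends only on the direction, and therefore has a maximum. If the maximum is attained at $g$, then it is attained at every $g_i$, and so at every $g_\iii$. These directions are dense in $X_F$ by Lemma \ref{lem:steer}(2). By semicontinuity $H/P$ is constant, so $H$ is continuous.
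\end{remark}

\section{Assouad dimension and slices of large self-affine sets}\label{sec:slices}

In this section, we prove Theorem \ref{thm:slices}. For the lower bound we attach a chain to each point of a slice and align the chains by pigeonholing. This is a simple instance of the method of Anttila and Rutar \cite{AR}, who prove a more general slicing theorem. The upper bound is the argument of \cite{BKR,BKY}. Let $\delta_0>0$ be the least distance between two of the sets $\fii_i(X)$.

\begin{proof}[Proof of Theorem \ref{thm:slices}]
\emph{Progressions.} There is $c>0$ such that for every $n$ we can find $f\in\FF$ and $y_0,\dots,y_n\in X$ with $c<f(y_j)-f(y_{j-1})<2$. If projective separation fails, this follows from Proposition \ref{prop:chain}. If it holds, then $X$ and $f(X)$ are Ahlfors $s_0$-regular for $f\in\FF$, by Proposition \ref{prop:hold}. As $\dimh(X)\ge1$, this forces $s_0=1$. So $f(X)$ has positive length, and the Lebesgue density theorem gives the points after rescaling $f$.

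\emph{Lower bound.} Let $a>\dima(X)$; in this step, constants may also depend on $a$. Let $Y=X\cap(V+x)$ with $V\in X_F$, and let $g\in\FF$ vanish on $V+x$ and have unit gradient. For $0<\theta\le1$, consider the metric
\[
\varrho_\theta(y,z)=\theta^{-1}|g(y)-g(z)|+|y-z|.
\]
By Lemma \ref{lem:steer}(1), a rescaling of $(X,\varrho_\theta)$ embeds in $X$ with uniformly bounded distortion. Hence a subset of $X$ with $\varrho_\theta$-separation $\gtrsim r$ and $\varrho_\theta$-diameter $\lesssim nr$ has $\lesssim n^a$ points.

Fix $n\ge2$ and $f,y_0,\dots,y_n$ as above. Take $\ddd$ from Lemma \ref{lem:steer} for $f$, with error less than $c/4$ in part (2). Let $\delta>0$ be small. For each $z\in Y$, choose a prefix $\www$ of its code with $\|A_\www\|\|A_\ddd\|/|\nabla f|\approx\delta$, and put $z^j=\fii_{\www\ddd}(y_j)$. Applying Lemma \ref{lem:steer}(2) to $g_\www$, and noting that $z,z^j\in\fii_\www(X)$, we get
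\[
|g(z^j)-g(z^k)|\approx|j-k|\delta,\qquad|z^j-z|\le M\delta.
\]
Here the integer $M$ depends on $n$, but not on $z$ or $\delta$. Split $Y$ into at most $2M+1$ classes according to the integer part of $g(z^0)/\delta$.

Let $r\ge4M\delta$, and let $F$ be an $r$-separated subset of one class with diameter at most $2nr$. In the metric $\varrho_{\delta/r}$, the $(n+1)\#F$ points $z^j$, $z\in F$, have separation $\gtrsim r$ and diameter $\lesssim nr$. Therefore $\#F\le Cn^{a-1}$, with $C$ independent of $n$. Thus any subset of a class with diameter at most $2nr$ splits into at most $Cn^{a-1}$ sets of diameter at most $2r$. Given $m$, take $\delta$ small enough to iterate this $m$ times. Then $Y$ is covered by $(2M+1)(Cn^{a-1})^m$ sets of diameter at most $n^{-m}\diam(X)$. So $\dimh(Y)\le a-1+\log C/\log n$. Letting $n\to\infty$ and $a\downarrow\dima(X)$ gives $\dima(X)\ge1+\dimh(Y)$.

\emph{Upper bound.} By \cite[Proposition 5.7]{KOR}, which builds on \cite{Fur}, there are $x_k\in X$ and $r_k\to0$ such that $T_k=r_k^{-1}(X-x_k)\cap B(0,1)$ converges in the Hausdorff metric to a set $T$ with $\dimh(T)=\dima(X)$. Let $\iii_k$ be the longest prefix of the code of $x_k$ with $\delta_0\alpha_2(A_{\iii_k})>r_k$. Then $\alpha_2(A_{\iii_k})\approx r_k$ and $X\cap B(x_k,r_k)\subset\fii_{\iii_k}(X)$. So the maps $z\mapsto\fii_{\iii_k}^{-1}(x_k+r_kz)$ send $T_k$ into $X$ and have linear parts of norm $\approx1$. A subsequence converges to an affine map $G$ with $G(T)\subset X$. By domination its linear part has rank one, so its image is a line $V\in X_F$. Since $T$ lies in an affine copy of $G(T)\times\R$,
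\[
\dima(X)\le1+\dimh(G(T))\le1+\dimh(X\cap(V+G(0))).
\]
This proves the formula and shows that the maximum is attained.

\emph{Strict inequality.} Let $I$ be a closed segment meeting $X$ in at least two points, and let $\www$ be the longest word with $X\cap I\subset\fii_\www(X)$. The collinear set $\fii_\www^{-1}(X\cap I)\subset X$ meets two of the sets $\fii_i(X)$, so it has a gap of length at least $\delta_0$. Affine maps preserve ratios along lines, so $X\cap I$ has a gap of length $\gtrsim\diam(X\cap I)$. It follows that every segment $I$ contains a subsegment of length $\gtrsim\diam(I)$ that misses $X$. All slices of $X$ are therefore uniformly porous, and so have dimension less than one.
\end{proof}

\end{document}
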